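\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\oM}{\overline{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sHo}{\sign^\Gamma_{\rm Ho}(\oM_{\Gamma,\infty})}
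\newcommand{\sdR}{\sign^\Gamma_{\rm dR}(\oM_\Gamma,\partial\oM_\Gamma)}

\begin{document}

\title[The signature formula for Witt spaces with boundary]
{A short proof of the signature formula for Witt spaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\oM$ be a compact oriented Witt space with boundary and let $\oM_\Gamma$ be a Galois
covering. Piazza and Vertman proved that the de Rham and Hodge $\Gamma$-signatures of
$\oM_\Gamma$ agree and satisfy a formula of Atiyah--Patodi--Singer type. We give a short
proof of their theorem, using only results on closed Witt spaces. It rests on an exact
trace formula for test functions with compactly supported Fourier transform, and on one
Hilbert--Schmidt estimate along the cylindrical end which needs no spectral gap.
The compact case and the covering case are treated together, and the existence of the
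eta invariant comes out of the argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

\subsection{Signatures of manifolds with boundary and of their coverings}

Let $M$ be a compact oriented Riemannian manifold of dimension $4n$ with a product collar
$[0,1)_x\times\partial M$, and let $M_\infty$ be obtained by attaching
$(-\infty,0]\times\partial M$. Over the collar the signature operator is
$\sigma(\partial_x+B)$. Atiyah, Patodi and Singer \cite{APS} showed that
\begin{equation}\label{classical}
\sign_{\rm dR}(M,\partial M)=\sign_{\rm Ho}(M_\infty)=\int_M L(M)-\eta(B_{\rm even}).
\end{equation}
The first term is the signature of the intersection form on relative de Rham cohomology,
and the second is its signature on the $L^2$-harmonic forms of $M_\infty$.

For Galois coverings the eta invariant is replaced by that of Cheeger and Gromov \cite{CG},
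and the index of the boundary value problem was computed by Ramachandran \cite{Ram}.
The first equality in \eqref{classical} was extended to coverings by L\"uck and Schick
\cite{LS}, the second by Vaillant \cite{Va}. The obstacle in both is that the spectrum of
the lifted operator $\wB$ may accumulate at zero. Vaillant creates a gap by a two-parameter
perturbation and then follows the kernels as the parameters tend to zero.
Hochs, Wang and Wang \cite{HWW} have a short proof of the index formula on smooth
manifolds, under the assumption that zero is at most an isolated point of the spectrum.

\subsection{Signatures of Witt spaces with boundary}

We now adopt the setting of \cite[\S 2]{PV}. Thus $\oM$ is a compact oriented smoothly
stratified Witt pseudomanifold with boundary, of dimension $4n$ and of any depth, with
singular strata $Y_\alpha$. Its regular part $M$ carries an iterated cone-edge metric $g$,
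which is a product on $[0,1)_x\times\partial M$ and is scaled to satisfy the geometric Witt
assumption. Let $\oM_\Gamma$ be a Galois covering with group $\Gamma$ and regular part $\wM$.
Attaching a cylindrical end gives $\oM_{\Gamma,\infty}$, with regular part $\wM_\infty$.
The two $\Gamma$-signatures are recalled in Definition \ref{def-sign}.

\begin{thm}[Piazza and Vertman \cite{PV}]\label{main}
The de Rham and the Hodge $\Gamma$-signature are well defined, and so is
\[
\eta_\Gamma(\wB_{\rm even})=\lim_{t\to0}\frac1{\sqrt\pi}\int_t^\infty
\Tr_\Gamma\bigl(\wB_{\rm even}e^{-u\wB_{\rm even}^2}\bigr)\frac{du}{\sqrt u}.
\]
With $b_\alpha$ the local index densities of Albin and Gell-Redman \cite{AGR}, one has
\[
\sdR=\sHo=\int_M L(M)+\sum_\alpha\int_{Y_\alpha}b_\alpha-\eta_\Gamma(\wB_{\rm even}).
\]
If $\Gamma$ is trivial, the eta function of $B_{\rm even}$ is regular at zero and its value
there is the limit above.
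\end{thm}

This contains both main theorems of \cite{PV}, the first being the case of the trivial
group. Subtracting that case from the general one gives the following.

\begin{cor}\label{rho}
The signature defect of the covering is the Cheeger--Gromov rho invariant of its boundary:
\[
\sign_{\rm dR}(\oM,\partial\oM)-\sdR=\eta_\Gamma(\wB_{\rm even})-\eta(B_{\rm even}).
\]
\end{cor}

\subsection{Goal of this article and method of proof}

Our goal is a direct proof of Theorem \ref{main}. The proof in \cite{PV} carries the
arguments of \cite{APS,LS,Va} over to the singular setting. It passes through a boundary
value problem, extended solutions, Vaillant's perturbation, a $\Gamma$-Fredholm parametrix,
weighted Sobolev and G\aa rding inequalities, and pointwise heat kernel bounds near the
strata. We need none of these.

Let $D=d+d^t$ on $\wM_\infty$, and let $f$ be an even function with
$\widehat f\in C_c^\infty(\R)$. The supertrace of $f(D)$ over a large truncation of
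$\wM_\infty$ does not depend on the truncation; call it $S(f)$. We prove the identity
\begin{equation}\label{intro-formula}
S(f)=f(0)\,\sHo+\tfrac12\,\eta(f),
\end{equation}
where $\eta(f)$ is an explicit integral against the spectral measure of $\wB$.
For $f(0)=0$ this is a commutator computation. To find the coefficient of $f(0)$ we replace
$f(s)$ by $f(Rs)$ and let $R\to\infty$. The problem is then to count states of energy
$O(1/R)$ on a cylinder of length $R$. Each boundary mode carries only a bounded number of
them, so the small non-zero spectrum of $\wB$ contributes at most a multiple of its
$\Gamma$-dimension. This is Proposition \ref{key}, and it takes the place of a spectral gap.
The signature formula is \eqref{intro-formula} for $f$ close to $e^{-ts^2}$, as $t\to0$.

Several ingredients are borrowed. Localization by the wave equation goes back to
\cite{Ch,CGT}, and the comparison of traces on a covering and its base to Atiyah \cite{At}.
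The commutator computation is a version of Melrose's trace defect formula \cite{Mel}.
It is also used in \cite{Va,PV}, where the truncation already grows with the time parameter.
The idea of discarding the small boundary spectrum in order to compare the two signatures
is that of L\"uck and Schick \cite{LS}. Lemma \ref{zero-modes} plays the role of the
equality between the dimensions of the two spaces of limiting values in \cite{APS}.
The contribution of this article is Proposition \ref{key}, and the route to
\eqref{intro-formula} that it opens.

In \S\ref{prelim} we state the results we quote and transfer them to coverings.
The main estimate is proved in \S\ref{estimate}. We compare the two signatures in
\S\ref{signatures} and prove the formula in \S\ref{formula}.

\section{Analysis on Galois coverings of Witt spaces}\label{prelim}

\subsection{Notation}

Write $X=\wM_\infty$, $N=\partial\wM$, $Z=\R\times N$, and let $W$ be the regular part of
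the double of $\oM$. The region $(-\infty,1)\times N$ lies in both $X$ and $Z$, and
$M\cup((-1,0]\times\partial M)$ is an open subset of $W$. For $R\ge0$ put
\[
X_R=\wM\cup([-R,0]\times N),\qquad J_R=\one_{[-R,0]\times N},
\]
where $\one$ denotes a characteristic function. Functions of $x$ that are constant near $x=1$
are extended by that constant to the rest of $X$. The operator $d+d^t$ on complex forms of all
degrees is denoted by $D$ on $X$, and by $D_Z$, $D_N$, $D_W$, $D_{\partial M}$ on the other
spaces. In dimension $4n$ it anticommutes with the involution $\tau$, given by
$i^{p(p-1)+2n}*$ on $p$-forms.

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the $\Gamma$-trace norm and the
$\Gamma$-Hilbert--Schmidt norm, and $\Str_\Gamma T=\Tr_\Gamma(\tau T)$. We use the standard
properties of $\Tr_\Gamma$: it is faithful and normal, and
$\dim_\Gamma(\ker T)^\perp=\dim_\Gamma\overline{\im T}$ for bounded equivariant $T$.
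See \cite[Chapter 1]{Lu}. Finally, we fix $K=4n+2$ and set
\[
|f|_K=\sup_{s\in\R}\,(1+|s|)^K|f(s)|.
\]
Constants $C$ depend only on the geometry.

\subsection{Results on closed Witt spaces}

The following is all the singular analysis that we quote.

\begin{thm}\label{input}
\begin{enumerate}
\item \cite[Theorem 1.1]{ALMP} The operators $D_W$ and $D_{\partial M}$, defined on compactly
supported smooth forms, are essentially self-adjoint and have discrete spectrum.
\item \cite[Introduction, Weyl's law]{AGR} Each of them has $O(\Lambda^{4n})$ eigenvalues in
$[-\Lambda,\Lambda]$ as $\Lambda\to\infty$.
\item \cite[Corollary 5.7 and Theorem 6.4]{AGR} For some $a>0$, as $t\to0$,
\[
\Str\bigl(\one_M\,e^{-tD_W^2}\bigr)=\int_M L(M)+\sum_\alpha\int_{Y_\alpha}b_\alpha+O(t^a).
\]
\end{enumerate}
\end{thm}

Part (3) is the local index theorem on the closed double, with the pointwise supertrace
integrated over one half. It is the source of the densities $b_\alpha$ in the statement of
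Theorem \ref{main}, and it enters only in \S\ref{end}. We use \cite{AGR}, which is written for
totally geodesic wedge metrics, in the same generality and with the same numbering as
\cite[\S3]{PV}. We also use that a compact stratified space has partitions of unity,
subordinate to any open cover, whose members are smooth on the regular part and have
bounded differentials; see \cite[\S1.1]{AGR}.

\subsection{Self-adjointness and finite propagation speed}

\begin{lemma}\label{wave}
\begin{enumerate}
\item The operators $D$, $D_Z$ and $D_N$ are essentially self-adjoint. Their domains are
preserved by bounded Lipschitz functions.
\item Let $\widehat f$ be integrable with support in $(-\ell,\ell)$, and let $\psi$ be a
bounded function. Then $f(D)\psi$ takes values in forms supported in the
$\ell$-neighborhood of $\supp\psi$, and depends only on that neighborhood.
The same holds on $Z$, $N$, $W$ and $\partial M$, and the neighborhoods being compared may
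lie in different spaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Bounded Lipschitz functions preserve the maximal domain, by the Leibniz rule.
By lifting and translating, we get a partition of unity $(\rho_j)$ on $X$ with uniformly
bounded multiplicity and differentials, each $\rho_j$ being supported inside a piece
isometric to an open subset of the double. If $u$ is in the maximal domain,
$\sum\rho_ju$ converges to $u$ in the graph norm, by dominated convergence.
By Theorem \ref{input}(1), each $\rho_ju$ is a graph limit of compactly supported smooth
forms on $W$. Multiplying these by a cutoff function equal to $1$ on $\supp\rho_j$ gives such
an approximation on $X$. The proof for $Z$ is the same, and for $N$ we replace $W$ by
$\partial M$.

(2) Let $u$ be smooth and compactly supported, $u_r=e^{irD}u$, and
$\rho=\min(\ell,\operatorname{dist}(\cdot,\supp u))$. For $k>0$,
\[
\Bigl|\frac d{dr}\|e^{k\rho}u_r\|^2\Bigr|=\bigl|\langle[D,e^{2k\rho}]u_r,u_r\rangle\bigr|
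\le2k\,\|e^{k\rho}u_r\|^2 .
\]
Hence $\|e^{k\rho}u_r\|\le e^{k|r|}\|u\|$, and $k\to\infty$ shows that $u_r$ vanishes where
$\rho>|r|$. For $|r|<\ell$ the form $u_r$ therefore lies in the maximal domain of any other
space with the same $\ell$-neighborhood of $\supp u$. By uniqueness it is the solution of the
wave equation there too. The claim follows from
$f(D)=\frac1{2\pi}\int\widehat f(r)e^{irD}\,dr$ and density.
\end{proof}

We keep the same symbols for the closures. For either $d=d_{\min}$ or $d=d_{\max}$ on $X$, the
operator $d+d^*$ is self-adjoint \cite[\S2]{BL}, so it equals $D$. Its domain is a core for
$d$, because $e^{-tD^2}$ commutes with $d$. Hence $d_{\min}=d_{\max}$ on $X$, and we have the
weak Kodaira decomposition
\begin{equation}\label{Kodaira}
L^2\Omega^*(X)=\cH\oplus\overline{\im d}\oplus\overline{\im d^*},\qquad
\cH=\ker D=\ker d\cap\ker d^* .
\end{equation}
Even functions of $D$ preserve the summands. Let $P$ be the orthogonal projection onto $\cH$.

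\subsection{The cylinder}

A form on the cylinder is a function of $x$ with values in
\[
H=L^2\Omega^*(N)\oplus dx\wedge L^2\Omega^*(N).
\]
We call the two summands tangential and normal; they are interchanged by $\tau$.
Let $\iota$ be contraction with $\partial_x$, let $c=dx\wedge{}-\iota$, and let $D_N$ act on
$H$ so that it anticommutes with $dx\wedge{}$ and $\iota$. Then
\[
D=c\,(\partial_x+A),\qquad A=-cD_N .
\]
Here $c$ is unitary, $c^2=-1$, the operator $A$ is self-adjoint, $A$ commutes with $\tau$, and $c$
anticommutes with both $A$ and $\tau$. By definition $\wB$ is the restriction of $A$ to
$\{\tau=1\}$, so the restriction to $\{\tau=-1\}$ is unitarily equivalent to $-\wB$.
The Fourier transform in $x$ turns $D_Z$ into $c(i\xi+A)$, with square $\xi^2+A^2$. Thus
\begin{equation}\label{Pyth}
\|D_Zu\|^2=\|\partial_xu\|^2+\|Au\|^2,\qquad u\in\dom D_Z .
\end{equation}
After a cutoff this applies to any $u\in\dom D$. In particular $u$ is locally of class $H^1$ as
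an $H$-valued function of $x<1$, and $u\mapsto u(0)$ is bounded in the graph norm.

Let $\Pi_0$, $\Pi_\varepsilon$ and $\Pi^>_\varepsilon$ be the spectral projections of $|A|$ for
$\{0\}$, $(0,\varepsilon]$ and $(\varepsilon,\infty)$. If $h\in\cH$, then $\partial_xh=-Ah$.
Since $h$ is square integrable as $x\to-\infty$, only the negative spectrum of $A$ can occur, and
\begin{equation}\label{harmonic}
\Pi_0h(x)=0,\qquad h(x)=e^{-|x||A|}h(0)\qquad(x\le0).
\end{equation}

\subsection{Local trace estimates}

\begin{lemma}\label{local}
There is $\delta\in(0,1/2)$ such that the following hold for Borel functions $f$ with
$|f|_K<\infty$.
\begin{enumerate}
\item For $R\ge1$,
\[
\|\one_{X_R}f(D)\|_1\le CR\,|f|_K,\qquad \|\one_{X_R}f(D)\|_2\le CR^{1/2}|f|_K,\qquad
\|f(A)\|_1\le C|f|_K .
\]
\item If $\supp\widehat f\subset(-\delta,\delta)$, then
$\Str_\Gamma(\one_{\wM}f(D))=\Str(\one_Mf(D_W))$.
\end{enumerate}
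\end{lemma}

\begin{proof}
For small $\delta$, we can partition $X_{1/2}/\Gamma$ into finitely many Borel sets $U$ whose
$\delta$-neighborhoods are evenly covered and lie in $W$. We take the partition compatible with
$M$. If $\supp\widehat f\subset(-\delta,\delta)$ and $\widetilde U$ is the preimage of $U$, then
Lemma \ref{wave}(2) identifies
\[
f(D)\one_{\widetilde U}\quad\text{with}\quad{\rm Id}_{\ell^2\Gamma}\otimes f(D_W)\one_U .
\]
The operator $f(D_W)$ is trace class by Theorem \ref{input}(2). This proves (2).

For (1), consider the function
\[
p_1(s)=\int_0^1(1-r)^2\cos(rs)\,dr=\frac{2(s-\sin s)}{s^3}.
\]
It is positive and comparable to $(1+|s|)^{-2}$, and $\supp\widehat p_1\subset[-1,1]$.
So $p(s)=p_1(\delta s/K)^{K/2}$ is comparable to $(1+|s|)^{-K}$, and
$\supp\widehat p\subset(-\delta,\delta)$. By the above, $\one_{X_{1/2}}p(D)$ is $\Gamma$-trace
class. By Lemma \ref{wave}(2), all slabs of length $1/2$ in $\{x\le0\}$ contribute the same trace
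norm, so $\|\one_{X_R}p(D)\|_1\le CR$. Writing $f=p\cdot(f/p)$ gives the first bound, and
applying it to $|f|^2$ gives the second. The third follows in the same way from
$\partial M$, since $A^2=D_N^2$.
\end{proof}

By Lemma \ref{local}(1) and normality,
\begin{equation}\label{nu}
\nu(\varepsilon):=\Tr_\Gamma\Pi_\varepsilon<\infty,\qquad
\nu(\varepsilon)\to0\quad\text{as }\varepsilon\to0 .
\end{equation}
This is all we need to know about the spectrum of $\wB$ near zero.

\section{A Hilbert--Schmidt estimate along the cylindrical end}\label{estimate}

\begin{prop}\label{key}
Let $R\ge1$ and $0<\varepsilon\le1$. Let $G=\gamma(D)$, where $\gamma$ is a Borel function with
$|\gamma(s)|\le(1+R|s|)^{-K-1}$. Then, with $C$ independent of $R$, $\varepsilon$ and $\gamma$,
\[
\|J_R(1-\Pi_0)G\|_2\le2\,\nu(\varepsilon)^{1/2}
+\frac C\varepsilon\Bigl(\|\one_{\wM}G\|_2+R^{-1/2}\Bigr).
\]
\end{prop}

\begin{proof}
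The hypothesis gives $|\gamma|_K\le1$ and $|s\gamma(s)|_K\le1/R$. We treat the two parts of
$1-\Pi_0=\Pi^>_\varepsilon+\Pi_\varepsilon$ separately.

\smallskip\noindent\emph{Step 1: Spectrum away from zero.}
Let $\psi(x)$ be equal to $1$ on $[-R,0]$ and to $0$ outside $[-2R,1/2]$, and linear on the two
intervals in between. For $u\in\dom D$ we have, by \eqref{Pyth},
\[
\varepsilon\|J_R\Pi^>_\varepsilon u\|\le\|A\psi u\|\le\|D\psi u\| .
\]
We apply this to $u$ in the range of $G$, and use $D\psi G=\psi DG+c\psi'G$. Since
$|\psi'|\le R^{-1}\one_{X_{2R}}+2\cdot\one_{\wM}$, Lemma \ref{local}(1) gives
\[
\varepsilon\|J_R\Pi^>_\varepsilon G\|_2
\le\|\one_{X_{2R}}DG\|_2+R^{-1}\|\one_{X_{2R}}G\|_2+2\|\one_{\wM}G\|_2
\le CR^{-1/2}+2\|\one_{\wM}G\|_2 .
\]

\noindent\emph{Step 2: Spectrum near zero.}
On $L^2([-R,0],\im\Pi_\varepsilon)$ the operator $\partial_x+A$ has a right inverse $Q$, with
integral kernel
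\[
Q(x,y)=\begin{cases}\phantom{-}e^{-(x-y)A}\,\one_{(0,\varepsilon]}(A),&y<x,\\
-e^{-(x-y)A}\,\one_{[-\varepsilon,0)}(A),&y>x.\end{cases}
\]
Each $Q(x,y)$ is a contraction of $\im\Pi_\varepsilon$, so
$\|Q\|_2\le R\,\nu(\varepsilon)^{1/2}$. The null space of $\partial_x+A$ consists of the
functions $e^{-xA}v$ with $v\in\im\Pi_\varepsilon$. The orthogonal projection $F$ onto it
therefore has $\|F\|_2=\nu(\varepsilon)^{1/2}$. For $u\in\dom D$ the difference
$J_R\Pi_\varepsilon u-QJ_R\Pi_\varepsilon c^{-1}Du$ lies in this null space. Hence
\[
J_R\Pi_\varepsilon G=F\,J_R\Pi_\varepsilon G+(1-F)\,Q\,J_R\Pi_\varepsilon c^{-1}DG .
\]
In operator norm $\|G\|\le1$ and $\|DG\|\le1/R$, so
$\|J_R\Pi_\varepsilon G\|_2\le2\,\nu(\varepsilon)^{1/2}$.
\end{proof}

\begin{cor}\label{finite}
$\dim_\Gamma\cH<\infty$.
\end{cor}

\begin{proof}
Take $\varepsilon=1$ and $\gamma=\one_{\{0\}}$, which is admissible for every $R$. Then $G=P$,
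and $J_R\Pi_0P=0$ by \eqref{harmonic}. Thus $\|\one_{X_R}P\|_2$ is bounded as $R\to\infty$, and
$\|P\|_2<\infty$ by normality.
\end{proof}

\section{The de Rham and the Hodge $\Gamma$-signature}\label{signatures}

The intersection form on $L^2$-forms of degree $2n$, over $\wM$ or over $X$, is the bounded
hermitian form
\[
I(u,v)=\int u\wedge\overline v=\langle u,*v\rangle .
\]
Let $\cH^\pm$ be the $(\pm1)$-eigenspaces of $*$ on the space $\cH^{2n}$ of harmonic $2n$-forms
on $X$. The form $I$ is non-degenerate on $\cH^{2n}$. Let
\[
V=\ker d_{\min}\subset L^2\Omega^{2n}(\wM),
\]
where $d_{\min}$ is the closure of $d$ on forms with compact support away from the boundary and
the strata. We split $V=V_+\oplus V_-\oplus V_0$ into the positive, negative and null spectral
subspaces of the self-adjoint operator representing $I$ on $V$.

Since $*V=\ker d^t_{\min}=(\im d_{\max})^\perp$, the radical is
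$V_0=V\cap\overline{\im d_{\max}}$. So $V/V_0$ is the relative reduced $L^2$-cohomology modulo
the kernel of the map to absolute reduced $L^2$-cohomology. Dividing by part of the radical does
not change the signature, and the following is therefore the definition of
\cite[\S\S5.3, 6.3]{PV}.

\begin{defn}\label{def-sign}
We set
\[
\sdR=\dim_\Gamma V_+-\dim_\Gamma V_-,\qquad \sHo=\dim_\Gamma\cH^+-\dim_\Gamma\cH^- .
\]
\end{defn}

The involution $\tau$ maps degree $p$ to degree $4n-p$ and equals $*$ in degree $2n$. Hence
\begin{equation}\label{StrP}
\sHo=\Str_\Gamma P .
\end{equation}

\begin{thm}\label{equal}
We have $\dim_\Gamma V_\pm=\dim_\Gamma\cH^\pm<\infty$. In particular the two $\Gamma$-signatures
are well defined and equal.
\end{thm}

\begin{proof}
Extension by zero makes each $v\in V$ a closed form on $X$. Define $j:V\to\cH^{2n}$ by $jv=Pv$.
By \eqref{Kodaira}, $v-jv\in\overline{\im d}$. As $*$ preserves $\cH$ and maps
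$\overline{\im d}$ to $\overline{\im d^*}$, we get
\begin{equation}\label{isometry}
I(u,v)=I(ju,jv),\qquad u,v\in V .
\end{equation}

\noindent\emph{Step 1: The range of $j$ is dense.}
Let $\cH_\varepsilon\subset\cH^{2n}$ be the kernel of $h\mapsto\Pi_\varepsilon h(0)$. Its
$\Gamma$-codimension is at most $\nu(\varepsilon)$. By \eqref{nu} it suffices to show that
$\cH_\varepsilon\subset\im j$.

Let $h\in\cH_\varepsilon$. By \eqref{harmonic}, $\|h(x)\|\le e^{-\varepsilon|x|}\|h(0)\|$ for
$x\le0$. Write $h=h_0+dx\wedge h_1$ on the cylinder, with $h_0$ and $h_1$ tangential, and set
\[
\beta(x)=\int_{-\infty}^xh_1(y)\,dy,\qquad x<1 .
\]
This form is square integrable. Since $dh=0$ gives $\partial_xh_0=d_Nh_1$, we have $d\beta=h$.
Choose a smooth $\psi(x)$ equal to $1$ for $x\le1/3$ and to $0$ for $x\ge2/3$. Then
$\psi\beta\in\dom d$, and $v=h-d(\psi\beta)$ is a closed form on $X$ that vanishes for $x<1/3$.
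As $d_{\min}=d_{\max}$ on $X$, it is a graph limit of compactly supported smooth forms, and a
cutoff in $x$ moves their supports into $\{x>0\}\subset\wM$. Thus $v\in V$ and $jv=h$.

\smallskip\noindent\emph{Step 2: Counting dimensions.}
By \eqref{isometry}, $j$ followed by the projection onto $\cH^\pm$ is injective on $V_\pm$. So
$\dim_\Gamma V_\pm\le\dim_\Gamma\cH^\pm$, which is finite by Corollary \ref{finite}.
By \eqref{isometry}, Step 1 and the non-degeneracy of $I$ on $\cH^{2n}$, the map $j$ vanishes on
$V_0$. Hence $j(V_+\oplus V_-)$ is dense in $\cH^{2n}$, and
\[
\dim_\Gamma V_++\dim_\Gamma V_-\ge\dim_\Gamma\cH^++\dim_\Gamma\cH^- .
\]
Both upper bounds are therefore equalities.
\end{proof}

\section{The signature formula}\label{formula}

\subsection{Two functionals}

Let $\mu$ be the spectral measure of $\wB$ with respect to $\Tr_\Gamma$. For an even Schwartz
function $f$ we define
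\begin{equation}\label{eta-f}
\eta(f)=\frac1\pi\iint\frac{\lambda\,f\bigl(\sqrt{\lambda^2+\xi^2}\bigr)}{\lambda^2+\xi^2}\,d\xi\,d\mu(\lambda)
=\frac1\pi\int\operatorname{sgn}(\lambda)\int_{-\pi/2}^{\pi/2}
f\Bigl(\frac\lambda{\cos\theta}\Bigr)\,d\theta\,d\mu(\lambda),
\end{equation}
where $\xi=|\lambda|\tan\theta$ and $\operatorname{sgn}(0)=0$. By Lemma \ref{local}(1) the
integrals converge absolutely and $|\eta(f)|\le C|f|_K$. For the Gaussian, we insert
$e^{-tb}/b=\int_t^\infty e^{-ub}\,du$ with $b=\lambda^2+\xi^2$ and integrate in $\xi$. This gives
\begin{equation}\label{eta-t}
\eta_t:=\eta\bigl(e^{-ts^2}\bigr)=\frac1{\sqrt\pi}\int_t^\infty
\Tr_\Gamma\bigl(\wB e^{-u\wB^2}\bigr)\frac{du}{\sqrt u},
\end{equation}
and shows that the last integral converges absolutely for each $t>0$.

Let $\cP$ be the space of even functions $f$ with $\widehat f\in C_c^\infty(\R)$. Given
$f\in\cP$, choose $R\ge0$ with $\supp\widehat f\subset(-R-1,R+1)$, and set
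\[
S(f)=\Str_\Gamma\bigl(\one_{X_R}f(D)\bigr).
\]
Let $\psi(x)$ be bounded with compact support in $(-\infty,-R]$. Then $f(D)\psi=f(D_Z)\psi$ by
Lemma \ref{wave}(2). The latter operator commutes with the unitary $c$, which anticommutes with
$\tau$, so its supertrace is zero. Consequently $S(f)$ is independent of $R$ and linear in $f$,
and $\one_{X_R}$ may be replaced by any cutoff $\phi(x)$ that equals $1$ on $X_R$ and vanishes
for $x\ll0$.

\subsection{The exact trace formula}

We first treat test functions vanishing at the origin.

\begin{lemma}\label{commutator}
If $f\in\cP$ and $f(0)=0$, then $S(f)=\frac12\eta(f)$.
\end{lemma}

\begin{proof}
The function $q(s)=f(s)/s$ is odd, and $\widehat q\in C_c^\infty(-R-1,R+1)$ with $R$ as above.
Choose a smooth cutoff $\phi$ as above, so that $\int\phi'\,dx=1$. We have
\[
D\phi\,q(D)=\phi f(D)+c\phi'q(D),
\]
and all three terms are $\Gamma$-trace class. Put $E_k=\one_{[-k,k]}(D)$. The operators $E_kD$ and
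$\phi\,q(D)$ are odd, the first bounded and the second $\Gamma$-trace class, so
\[
\Str_\Gamma\bigl(E_kD\phi\,q(D)\bigr)=-\Str_\Gamma\bigl(\phi f(D)E_k\bigr).
\]
Letting $k\to\infty$ we obtain $2S(f)=-\Str_\Gamma(c\phi'q(D))$. By Lemma \ref{wave}(2) we may
replace $D$ by $D_Z$ on the right. The operator $c\,q(D_Z)$ is the Fourier multiplier
$-(i\xi+A)f(\omega)/\omega^2$, where $\omega=\sqrt{\xi^2+A^2}$. Hence
\[
2S(f)=\frac1{2\pi}\int_\R\Tr_\Gamma\Bigl(\tau\,(i\xi+A)\frac{f(\omega)}{\omega^2}\Bigr)\,d\xi .
\]
The term containing $i\xi$ is odd in $\xi$. Since $A\cong\wB\oplus(-\wB)$ with respect to $\tau$,
the other term equals $\eta(f)$.
\end{proof}

Proposition \ref{key} says nothing about the kernel of $\wB$. Its contribution vanishes
identically, by a special property of the signature operator.

\begin{lemma}\label{zero-modes}
If $f$ is an even Borel function with $|f|_K<\infty$, then $\Str_\Gamma(J_R\Pi_0f(D))=0$.
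\end{lemma}

\begin{proof}
The operator $\Pi_0$ projects both components of $H$ onto the harmonic forms of $N$. So it
annihilates the ranges of $d_N$ and $d_N^t$ and commutes with $dx\wedge{}$ and $\iota$.
For $u\in\Omega_c^*(X)$ we find on the cylinder
\[
\Pi_0\,du=dx\wedge\Pi_0\partial_xu,\qquad \Pi_0\,d^tu=-\iota\,\Pi_0\partial_xu .
\]
Let $E$ be the projection onto $\overline{\im d}$. By these formulas, \eqref{Kodaira} and
\eqref{harmonic}, the range of $J_R\Pi_0E$ consists of normal forms and the range of
$J_R\Pi_0(1-E)$ of tangential forms. The projection $J_R\Pi_0$ commutes with $\tau$, which
interchanges the two types. Hence $T=\tau J_R\Pi_0$ satisfies $ETE=(1-E)T(1-E)=0$. As $f(D)$
commutes with $E$, it follows that $\Tr_\Gamma(Tf(D))=0$.
\end{proof}

\begin{thm}\label{trace-formula}
For every $f\in\cP$,
\[
S(f)=f(0)\,\sHo+\tfrac12\,\eta(f).
\]
\end{thm}

\begin{proof}
Fix a real $\gamma\in\cP$ with $\gamma(0)=1$ and $\supp\widehat\gamma\subset(-1/2,1/2)$. For
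$R\ge1$ let $f_R(s)=\gamma(Rs)^2$, so that $\supp\widehat f_R\subset(-R,R)$. Lemma
\ref{commutator}, applied to $f-f(0)f_R$, gives
\[
S(f)-\tfrac12\eta(f)=f(0)\bigl(S(f_R)-\tfrac12\eta(f_R)\bigr).
\]
By dominated convergence in \eqref{eta-f}, $\eta(f_R)\to0$ as $R\to\infty$. In view of
\eqref{StrP}, it remains to show that $S(f_R)\to\Str_\Gamma P$.

Put $G_R=\gamma(RD)-P$. This is an even function of $D$, and $f_R(D)=P+G_R^2$. We split
\[
\one_{X_R}=\one_{\wM}+J_R(1-\Pi_0)+J_R\Pi_0
\]
into projections commuting with $\tau$. The last one does not contribute to
$\Str_\Gamma(\one_{X_R}G_R^2)$, by Lemma \ref{zero-modes}. Therefore
\begin{equation}\label{remainder}
\bigl|S(f_R)-\Str_\Gamma(\one_{X_R}P)\bigr|\le\|\one_{\wM}G_R\|_2^2+\|J_R(1-\Pi_0)G_R\|_2^2 .
\end{equation}
The first term on the right is $\int_{s\ne0}\gamma(Rs)^2\,dm(s)$, where $m$ is the measure
$U\mapsto\|\one_{\wM}\one_U(D)\|_2^2$. By Lemma \ref{local}(1) the function $(1+|s|)^{-K}$ is
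$m$-integrable, so this term tends to zero by dominated convergence. A fixed multiple of $G_R$
satisfies the hypothesis of Proposition \ref{key}. Hence, with $C_\gamma$ independent of
$\varepsilon$,
\[
\limsup_{R\to\infty}\|J_R(1-\Pi_0)G_R\|_2\le C_\gamma\,\nu(\varepsilon)^{1/2}
\qquad\text{for all }\varepsilon\in(0,1].
\]
By \eqref{nu} the second term in \eqref{remainder} also tends to zero. Finally,
$\Str_\Gamma(\one_{X_R}P)\to\Str_\Gamma P$ by Corollary \ref{finite}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{end}

Take $\delta$ from Lemma \ref{local}, and an even $\chi\in C_c^\infty(-\delta,\delta)$ equal to
$1$ near zero. Set
\[
e_t(s)=\frac1{\sqrt{4\pi t}}\int_\R\chi(r)\,e^{-r^2/4t}\,e^{irs}\,dr .
\]
Then $e_t\in\cP$. Every $r$-derivative of $(1-\chi(r))\,t^{-1/2}e^{-r^2/4t}$ has $L^1$-norm
$O(t^\infty)$ as $t\to0$, so $|e_t-e^{-ts^2}|_K=O(t^\infty)$. We may compute $S(e_t)$ with $R=0$.
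Lemma \ref{local}(2) and Theorem \ref{input}(2) then give
\[
S(e_t)=\Str\bigl(\one_Me_t(D_W)\bigr)=\Str\bigl(\one_Me^{-tD_W^2}\bigr)+O(t^\infty).
\]
Also $e_t(0)=1+O(t^\infty)$ and $\eta(e_t)=\eta_t+O(t^\infty)$. Theorem \ref{trace-formula}
becomes
\begin{equation}\label{final}
\sHo=\Str\bigl(\one_Me^{-tD_W^2}\bigr)-\tfrac12\eta_t+O(t^\infty).
\end{equation}
By Theorem \ref{input}(3), the limit $\eta_\Gamma(\wB)=\lim_{t\to0}\eta_t$ exists, with
$\eta_t=\eta_\Gamma(\wB)+O(t^a)$, and
\[
\sHo=\int_ML(M)+\sum_\alpha\int_{Y_\alpha}b_\alpha-\tfrac12\eta_\Gamma(\wB).
\]
Up to signs depending on the degree, the Hodge star of $N$ intertwines the even and odd parts of
$\wB$ \cite[\S4]{APS}. So $\eta_t$ is twice the corresponding integral for $\wB_{\rm even}$.
Together with Theorem \ref{equal}, this proves the formula of Theorem \ref{main}.

Suppose finally that $\Gamma$ is trivial, and write $\eta_0=\lim_{t\to0}\eta_t$. For
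$\operatorname{Re}z\gg0$, the eta function of $B$ satisfies, by \eqref{eta-t} and an integration
by parts,
\[
\frac{\Gamma\bigl(\frac{z+1}2\bigr)}{\sqrt\pi}\,\eta(B,z)
=-\int_0^\infty t^{z/2}\,\frac{d\eta_t}{dt}\,dt
=\eta_0-\eta_1+\frac z2\int_0^1t^{z/2-1}(\eta_t-\eta_0)\,dt
-\int_1^\infty t^{z/2}\,\frac{d\eta_t}{dt}\,dt .
\]
The last integral is entire, since $B$ has discrete spectrum. The one before it is holomorphic for
$\operatorname{Re}z>-2a$. Thus $\eta(B,z)=2\eta(B_{\rm even},z)$ is regular at $z=0$, with value
$\eta_0$. This completes the proof of Theorem \ref{main}, and hence of Corollary \ref{rho}. \qed

\end{document}
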